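\documentclass[10pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Fixing a Knockout Tournament Is Fixed-Parameter Tractable in the Number of Player Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Tournament Fixing problem asks whether a balanced knockout tournament on $n$ players can be seeded so that a favorite player wins. Aziz \emph{et al.} proved in 2014 that it is NP-complete, and that for $k$ player types it can be solved in time polynomial in $n$, with a degree that grows with $k$. We prove that the problem is fixed-parameter tractable (FPT) with respect to $k$. Given the number of players of each type, our algorithm needs only $(\log n)^{O(k^3)}$ time. It rests on a structural theorem: if the favorite can win at all, then it can win with $(\log n)^{O(k^2)}$ matches between players of different types. We also give FPT algorithms, for the same parameter, for minimum-cost bribery and for guaranteeing a win when the outcomes of arbitrarily many matches are uncertain.
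\end{abstract}

\section{Introduction}

This paper determines the parameterized complexity of fixing a knockout tournament whose players fall into few types. The problem is defined as follows. There are $n=2^r$ players, where $r\geq 2$, and one of them is the \emph{favorite}. For every two players we are told which one beats the other. A \emph{seeding} places the players bijectively on the leaves of the complete binary tree $T$ of height $r$. At each internal node of $T$ the winners of the two children play a match, and the winner at the root wins the tournament. The \emph{Tournament Fixing} problem (TFP) asks for a seeding under which the favorite wins.

Knockout tournaments are used in sports and in voting by successive pairwise comparisons, and TFP measures the power of whoever sets the agenda. Its complexity was raised in the work of Vu \emph{et al.}~\cite{VAS09} and Vassilevska Williams~\cite{VW10}, and was settled by Aziz \emph{et al.}~\cite{Aziz}, who proved NP-completeness. The problem can be solved in $2^n n^{O(1)}$ time~\cite{KVW15}, even with polynomial space~\cite{GRSZ18b}. The last two papers also study the variant in which the organizer may bribe players to lose.

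Along with their hardness result, Aziz \emph{et al.} identified two tractable cases. In the first, the outcomes agree with a linear ranking up to a constant number of exceptions. In the second, there is a constant number of player types. In both cases the degree of the polynomial running time grows with the constant. The first case has since been improved in a series of papers. To our knowledge, it has remained open whether the degree can be made independent of the number of types in the second. We show that it can.

We first recall the notions of parameterized complexity that we need and review what is known about TFP. We then state our results and outline their proofs.

\subsection{Basic notions of parameterized complexity}

An instance of a parameterized problem consists of an input $x$ and a non-negative integer $k$, the parameter (see \cite{Cygan15} for background).

\begin{definition}
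A parameterized problem is fixed-parameter tractable (FPT) if some algorithm solves it within $f(k)\cdot |x|^{c}$ steps, for a computable function $f$ and a constant $c$.
\end{definition}

Our running times have the form $(\log n)^{g(k)}$. It is well known that such bounds imply fixed-parameter tractability. Indeed, for every $d\geq 1$,
\begin{equation}
\label{eqn:fpt}
(r+2)^d\leq (4d^2+2)^d+n.
\end{equation}
This is clear if $r\leq 4d^2$. Otherwise $d\log_2(r+2)\leq 2d\sqrt{r}\leq r$, and so $(r+2)^d\leq n$.

\subsection{Parameterized tractability of tournament fixing}

The outcomes form a digraph on the players, with an arc from the winner to the loser of each possible match. Ramanujan and Szeider~\cite{RS17} proved that TFP is FPT with respect to the feedback arc set number of this digraph. Gupta \emph{et al.} improved the running time~\cite{GRSZ18a} and gave a polynomial kernel~\cite{GSRZ19}. Zehavi~\cite{Z23} extended fixed-parameter tractability to the feedback vertex set number. More recently, Wang \emph{et al.}~\cite{WPLX26} proved that TFP is FPT with respect to the in-degree or the out-degree of the favorite, and Liu \emph{et al.}~\cite{LPWX26} classified several further parameters centered on the favorite.

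Less is known when outcomes are random. Bla\v{z}ej \emph{et al.}~\cite{BGRS24} showed that maximizing the favorite's probability of winning is FPT with respect to two parameters combined: the number of pairs of players whose match is uncertain, and the feedback arc set number of the remaining outcomes.

\subsection{Our contribution}

A partition of the players into non-empty classes $1,\ldots,k$ is a partition into \emph{types} if the following hold:
\begin{itemize}
\item Type $1$ consists of the favorite alone.
\item For any two distinct types, every player of one of them beats every player of the other.
\end{itemize}
Outcomes within a type are arbitrary. We write $n_a$ for the number of players of type $a$. Types arise, for example, when the result of a match is decided by the playing styles of the opponents, or when the candidates in an election come in groups of clones.

A partition with the fewest types is easy to find. Start with the favorite in one class and everyone else in another. While some player outside a class beats some but not all of its members, split the class accordingly. Every partition into types refines each partition that arises, and the last one is a partition into types. We therefore assume that the input consists of $n_1,\ldots,n_k$ and the outcomes between types. Our algorithms output the number of matches of each kind in each round, from which a seeding can be written down in $O(n)$ further steps.

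The previous state of knowledge for this parameter is the following.

\begin{theorem}[\cite{Aziz}]
\label{theorem:known}
TFP is \textnormal{NP}-complete. For every constant $k$, it can be solved in time polynomial in $n$ on instances with $k$ types.
\end{theorem}

Our main result removes $k$ from the exponent of $n$.

\begin{theorem}
\label{theorem:fpt}
TFP with $k$ types can be solved in $(\log n)^{O(k^3)}$ time, which is at most $2^{O(k^3\log k)}+O(n)$. In particular, TFP is FPT with respect to the number of types.
\end{theorem}

For constant $k$, this running time is polynomial even in the length of the binary encoding of $n_1,\ldots,n_k$.

Theorem~\ref{theorem:fpt} does not follow from the results reviewed above. Take three types of about $n/3$ players each that beat one another cyclically, and let the favorite beat exactly one of them. Then $k=4$, while both feedback set numbers and both degrees of the favorite are $\Omega(n)$. In the other direction, an instance with a feedback arc set of size $f$ has at most $4f+3$ types. As in \cite{RS17}, take the favorite and the endpoints of the feedback arcs as singletons, and take the intervals of the ranking between them as the other types. A small feedback vertex set does not bound $k$, so Theorem~\ref{theorem:fpt} and the result of \cite{Z23} are incomparable.

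Call a match \emph{mixed} if its two players have different types. The algorithm is based on the following theorem.

\begin{theorem}
\label{theorem:structure}
Every yes-instance of TFP with $k$ types has a winning seeding with at most $(r+2)^{2k(k+2)}$ mixed matches. For $2\leq k\leq r+1$, there is a yes-instance with $k$ types in which every winning seeding has at least $\binom{r}{k-1}$ mixed matches.
\end{theorem}

We extend Theorem~\ref{theorem:fpt} in two directions. In \emph{priced TFP}, making a player of type $a$ win a match against a player of type $b$ costs $c(a,b)$, which is a non-negative integer or $\infty$. The price is $0$ if $a=b$ or if $a$ beats $b$ anyway. We must choose a seeding and the bribes so that the favorite wins at minimum total cost. Unit prices give the bribery problem of \cite{KVW15}. Neither the number of bribes nor the prices are parameters in the next theorem.

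\begin{theorem}
\label{theorem:bribery}
Priced TFP with $k$ types and prices of at most $\beta$ bits can be solved in $(\log n)^{O(k^4)}\beta^{O(1)}$ time. In particular, it is FPT with respect to $k$.
\end{theorem}

In \emph{probabilistic TFP}, a player of type $a$ beats a player of type $b\neq a$ with a given rational probability $P_{ab}=1-P_{ba}$, independently of all other matches.

\begin{theorem}
\label{theorem:prob}
The following tasks for probabilistic TFP are FPT with respect to $k$:
\begin{enumerate}
\item[(i)] finding a seeding under which the favorite wins with probability $1$, if one exists;
\item[(ii)] maximizing the favorite's probability of winning, provided that $0<P_{ab}<1$ occurs only when $n_a=n_b=1$.
\end{enumerate}
\end{theorem}

Part (i) allows $\Theta(n^2)$ uncertain pairs of players. Part (ii) contains the case of Bla\v{z}ej \emph{et al.}~\cite{BGRS24}, whose instances have boundedly many types once the players of the uncertain pairs are also made singletons.

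\subsection{Roadmap and techniques}

Section~\ref{section:structure} proves Theorem~\ref{theorem:structure}. We keep the paths of $T$ that lead to players of rare types and rebuild the rest of the tree. The rebuilding sorts the players into a few large blocks, each filled almost entirely by one type. This slightly changes the number of players of each type, and we repair the error by altering first-round matches. Keeping the ancestors of a few special players is an idea found in the templates of \cite{RS17} and the blueprints of \cite{BGRS24}. We separate rare from frequent types by looking for a gap between scales, a device familiar from approximation schemes (\emph{e.g.}, \cite{SW98}). The new step is the rebuilding (Lemma~\ref{lemma:rebuild}), which needs no acyclicity among the frequent types.

Section~\ref{section:fpt} proves Theorem~\ref{theorem:fpt}. As in \cite{Aziz}, we use dynamic programming over the numbers of players of each type. Theorem~\ref{theorem:structure} shows that these numbers may be assumed to roughly halve in each round, which leaves polylogarithmically many states. Sections~\ref{section:bribery} and~\ref{section:prob} apply the rebuilding lemma in two other ways to prove Theorems~\ref{theorem:bribery} and~\ref{theorem:prob}.

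\section{A bound on the number of mixed matches}
\label{section:structure}

In this section we prove Theorem~\ref{theorem:structure}. Throughout the paper, let
$$
R=r+2 \qquad\text{and}\qquad \Gamma=R^{2k}.
$$
A \emph{subtree} of $T$ consists of a node and all its descendants. Leaves have height $0$. We repeatedly use the following fact: if $M$ is a set of internal nodes of a subtree, and $M$ is closed under taking ancestors within that subtree, then deleting $M$ leaves exactly $|M|+1$ subtrees.

A \emph{bracket} on a subtree labels its nodes by types so that each internal node has the label of at least one of its children. An internal node with label $a$ whose children have labels $a$ and $b$ is an \emph{$(a,b)$-match}, and it is mixed if $a\neq b$. A bracket on $T$ is \emph{feasible} if its root has label $1$ and each type $a$ labels exactly $n_a$ leaves. Its \emph{price} is the sum of $c(a,b)$ over all its matches. We regard TFP as the case of priced TFP in which $c(a,b)=\infty$ whenever $b\neq a$ beats $a$.

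\begin{lemma}
\label{lemma:bracket}
The minimum cost of making the favorite win equals the minimum price of a feasible bracket.
\end{lemma}

\begin{proof}
Given a seeding and bribes under which the favorite wins, label each node by the type of its winner. This is a feasible bracket whose price is at most the amount paid. Conversely, given a feasible bracket, place the players of each type $a$ arbitrarily on the leaves labeled $a$, and pay $c(a,b)$ at each $(a,b)$-match. By induction on the height, the winner at each node has the type that labels the node. This does not depend on who wins a match within a type. The winner at the root has type $1$ and is therefore the favorite. \qed
\end{proof}

Let $H$ be a digraph without loops on the set of types. A bracket is an \emph{$H$-bracket} if $(a,b)$ is an arc of $H$ for each of its mixed $(a,b)$-matches. Every type is considered reachable from itself. We first show that a type can win a subtree filled almost entirely by any type reachable from it.

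\begin{lemma}
\label{lemma:chain}
If $b$ is reachable from $a$ in $H$, then every subtree of $T$ has an $H$-bracket with root label $a$ in which at most $R^{k-1}-1$ nodes have a label other than $b$, and no node labeled $b$ is a mixed match.
\end{lemma}

\begin{proof}
Let $a=a_0,a_1,\ldots,a_\ell=b$ be a simple path in $H$, so that $\ell\leq k-1$. If the path from the root of the subtree to a node goes to a right child exactly $i$ times, label that node by $a_{\min\{i,\ell\}}$. An internal node labeled $a_i$ with $i<\ell$ is an $(a_i,a_{i+1})$-match, and an internal node labeled $b$ is a $(b,b)$-match. If the subtree has height $h$, the number of nodes not labeled $b$ is
$$
\sum_{i=0}^{\ell-1}\sum_{j=0}^{h}\binom{j}{i}=\sum_{i=1}^{\ell}\binom{h+1}{i}\leq (h+2)^{\ell}-1\leq R^{k-1}-1.
$$
The first inequality holds because a subset of size at most $\ell$ of a set of size $h+1$ can be encoded by a word of length $\ell$ over $h+2$ symbols. \qed
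\end{proof}

The next lemma is the main tool of the paper. We state it for sets $W_i$ of admissible winners. These sets are singletons everywhere except in Section~\ref{section:prob}.

\begin{lemma}
\label{lemma:rebuild}
Let $T_1,\ldots,T_p$ be disjoint subtrees of $T$, called \emph{pieces}, whose leaves are labeled by types. Let $W_1,\ldots,W_p$ be sets of types. Suppose that
\begin{enumerate}
\item[(a)] every leaf label of $T_i$ is reachable in $H$ from some type in $W_i$, and
\item[(b)] every type with an outgoing arc in $H$ labels at least $\Gamma p$ leaves of the pieces.
\end{enumerate}
Then there are disjoint subtrees of the pieces, called \emph{blocks}, that cover all leaves of the pieces, and there is an $H$-bracket on each block, such that
\begin{enumerate}
\item[(1)] the root label of each block inside $T_i$ belongs to $W_i$,
\item[(2)] over all pieces together, each type labels as many leaves as before, and
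\item[(3)] the number of blocks plus the number of mixed matches is at most $\Gamma p/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=pkR^k$. Since $2k^2\leq 3^k\leq R^k$, we have
\begin{equation}
\label{eqn:E}
2kE\leq \Gamma p.
\end{equation}

We begin by choosing the blocks. In each piece $T_i$, sort the leaf labels from left to right, and call the type that a leaf receives in this way its \emph{target}. The blocks of $T_i$ are the maximal subtrees of $T_i$ whose leaves all have the same target. A node of $T_i$ that lies in no block is a common ancestor of two consecutive leaves with different targets. There are at most $k-1$ such pairs of leaves, and each has at most $r$ common ancestors. Hence $T_i$ has at most $(k-1)r+1\leq kR$ blocks.

Consider a block of $T_i$ with target $b$. By (a), the type $b$ is reachable from some $a\in W_i$. Give the block the bracket of Lemma~\ref{lemma:chain} for $a$ and $b$. This establishes (1). Call a node of a block \emph{stray} if its label differs from the target of the block. Every mixed match is stray, and
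\begin{equation}
\label{eqn:stray}
\#\text{blocks}+\#\text{stray nodes}\leq p\cdot kR\cdot R^{k-1}=E.
\end{equation}

The targets use each type the right number of times, so only the stray leaves stand in the way of (2). Let $e_a$ denote the $a$'th unit vector. To restore the vector of leaf counts, we must add $e_b-e_{a'}$ to it for each stray leaf with label $a'$ and target $b$. By the construction in Lemma~\ref{lemma:chain}, $H$ has a path from $a'$ to $b$ with at most $k-1$ arcs. Choose such a path for each stray leaf, and let $\mathcal{A}$ be the multiset of all their arcs. Then $|\mathcal{A}|\leq (k-1)E$. The sums along the paths telescope, so the total correction needed is
$$
\sum_{(s,t)\in\mathcal{A}}(e_t-e_s).
$$

We claim that for every type $s$ with an outgoing arc in $H$, the blocks contain at least $(k-1)E$ matches of height $1$ that are $(s,s)$-matches. By (b), at least $\Gamma p$ leaves have target $s$, so by (\ref{eqn:stray}) at least $\Gamma p-E$ leaves have label $s$. If such a leaf is not a child of an $(s,s)$-match within its block, then either it is a block by itself, or its parent is a mixed match. A mixed match has at most one child labeled $s$. By (\ref{eqn:stray}) again, there are at most $E$ leaves of these two kinds. The number of $(s,s)$-matches of height $1$ is therefore at least $(\Gamma p-2E)/2$, which is at least $(k-1)E$ by (\ref{eqn:E}). This proves the claim.

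We can thus assign to each $(s,t)\in\mathcal{A}$ its own $(s,s)$-match of height $1$. Relabel one of the two leaves of that match by $t$. The match becomes an $(s,t)$-match, no other label changes, and the vector of leaf counts changes by $e_t-e_s$. After all these changes, the blocks still carry $H$-brackets with the same root labels, and (2) holds. Finally, the number of blocks plus the number of mixed matches is at most $E+|\mathcal{A}|\leq kE$, which gives (3) by (\ref{eqn:E}). \qed
\end{proof}

Condition (b) will be supplied by the following observation.

\begin{lemma}
\label{lemma:gap}
Let $0\leq m_1\leq\cdots\leq m_q$ be integers, and let $p_j=1+r(m_1+\cdots+m_j)$ for $j=0,\ldots,q$. There is an index $j$ such that $p_j\leq R^{(2k+2)q}$, and either $j=q$ or $m_{j+1}\geq r\Gamma p_j$.
\end{lemma}

\begin{proof}
Take the smallest $j$ such that $j=q$ or $m_{j+1}\geq r\Gamma p_j$. For each $i<j$ we have $p_{i+1}=p_i+rm_{i+1}\leq (1+r^2\Gamma)p_i\leq R^{2k+2}p_i$. Since $p_0=1$, the bound follows. \qed
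\end{proof}

Apply Lemma~\ref{lemma:gap} with $q=k$ to the numbers $n_1,\ldots,n_k$ in sorted order. Call the first $j$ types in this order \emph{rare} and the others \emph{frequent}, and write $p^*=p_j$. Then
\begin{equation}
\label{eqn:frequent}
n_a\geq \Gamma p^* \text{ for each frequent type } a, \qquad\text{and}\qquad \Gamma p^*\leq B_1:=R^{2k(k+2)}.
\end{equation}

A \emph{type seeding} labels the leaves of $T$ so that each type $a$ is used $n_a$ times. Given a type seeding, let $M$ be the set of internal nodes that have a leaf of a rare type below them. Then $|M|\leq p^*-1$. Each subtree left after deleting $M$ is either a single leaf of a rare type, or has only leaves of frequent types. Call the subtrees of the second kind the \emph{frequent pieces} of the type seeding. There are at most $p^*$ of them, and they contain all leaves of frequent types. By (\ref{eqn:frequent}), they satisfy condition (b) of Lemma~\ref{lemma:rebuild} for every digraph $H$ whose arcs join only frequent types.

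\begin{lemma}
\label{lemma:upper}
Every yes-instance of TFP has a feasible bracket of price $0$ with at most $B_1$ mixed matches.
\end{lemma}

\begin{proof}
Take a feasible bracket of price $0$, and let $T_1,\ldots,T_p$ be the frequent pieces defined by its leaves. Let $w_i$ be the root label of $T_i$, and let $W_i=\{w_i\}$. Let $H$ contain the arc $(a,b)$ whenever $a\neq b$ are frequent and $a$ beats $b$. All labels inside a piece are frequent. On a path from the root of a piece to a leaf, two consecutive labels are therefore equal or form an arc of $H$. Thus condition (a) holds as well.

Apply Lemma~\ref{lemma:rebuild}. Label by $w_i$ all nodes of $T_i$ that lie in no block, and keep all labels outside the pieces. The root of each piece keeps its label, and the nodes of a piece above its blocks are not mixed. We obtain a feasible bracket of price $0$ with at most $|M|+\Gamma p/2\leq\Gamma p^*\leq B_1$ mixed matches. \qed
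\end{proof}

By the proof of Lemma~\ref{lemma:bracket}, this gives the first part of Theorem~\ref{theorem:structure}. The next lemma gives the second part, which shows that the exponent must grow with $k$.

\begin{lemma}
\label{lemma:lower}
Let $2\leq k\leq r+1$. Let $n_a=\binom{r}{a-1}$ for $a<k$, and let all remaining players have type $k$. Let type $a$ beat type $a+1$ and lose to all types $b\geq a+2$. Then the favorite can win, and every winning seeding has at least $\binom{r}{k-1}$ mixed matches.
\end{lemma}

\begin{proof}
The bracket on $T$ constructed in Lemma~\ref{lemma:chain} from the path $1,2,\ldots,k$ is feasible and has price $0$. So the favorite can win.

Now consider any winning seeding. Give the favorite \emph{depth} $0$, and give a player depth $i+1$ if it loses to a player of depth $i$. If we draw $T$ so that the winner of each match comes from the left, then the depth of a player is the number of right turns on the path from the root to its leaf. Hence exactly $\binom{r}{i}$ players have depth $i$.

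A player of type $a$ beats only players of type at most $a+1$. So every player of depth at most $i$ has type at most $i+1$. For $i\leq k-2$ these two sets of players have the same size, and so they coincide. It follows that each of the $\binom{r}{k-1}$ players of depth $k-1$ has type $k$ and loses to a player of a smaller type. \qed
\end{proof}

\section{An FPT algorithm for parameter \boldmath{$k$}}
\label{section:fpt}

In this section we prove Theorem~\ref{theorem:fpt}. We allow arbitrary prices, so that the same dynamic program can be used in Section~\ref{section:bribery}.

The \emph{profile} of a bracket at height $h$ is the vector $x^h$ whose entry $x^h_a$ is the number of nodes of height $h$ labeled $a$. In a feasible bracket, $x^0=(n_1,\ldots,n_k)$ and $x^r=e_1$.

\begin{lemma}
\label{lemma:profile}
If a feasible bracket has at most $B$ mixed matches, then $|x^h_a-n_a/2^h|\leq B$ for all $h$ and $a$.
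\end{lemma}

\begin{proof}
The difference $x^{h-1}_a-2x^h_a$ is the number of mixed matches of height $h$ lost by type $a$, minus the number of those won by type $a$. Hence $|x^h_a-x^{h-1}_a/2|\leq B/2$. The statement is trivial for $h=0$, and by induction
$$
\left|x^h_a-\frac{n_a}{2^h}\right|\leq \frac{B}{2}+\frac{1}{2}\left|x^{h-1}_a-\frac{n_a}{2^{h-1}}\right|\leq B.
$$
This proves the lemma. \qed
\end{proof}

Fix an integer $B\geq 1$. Let $X_0=\{(n_1,\ldots,n_k)\}$ and $X_r=\{e_1\}$. For $0<h<r$, let $X_h$ be the set of non-negative integer vectors $x$ with $\sum_a x_a=2^{r-h}$ and $|x_a-n_a/2^h|\leq B$ for all $a$. Each of these sets has at most $(2B+1)^k$ elements.

Consider one round, with profile $y\in X_{h-1}$ before it and profile $x\in X_h$ after it. The winners are counted by $x$ and the losers by $y-x$. If $z_{ab}$ denotes the number of $(a,b)$-matches in the round, then
\begin{equation}
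\label{eqn:transport}
\sum_{b=1}^k z_{ab}=x_a \ \text{ for all } a, \qquad \sum_{a=1}^k z_{ab}=y_b-x_b \ \text{ for all } b, \qquad z\geq 0.
\end{equation}
Let $w(y,x)$ be the minimum of $\sum_{a,b}c(a,b)z_{ab}$ subject to (\ref{eqn:transport}), where the variables with $c(a,b)=\infty$ are omitted. Let $w(y,x)=\infty$ if there is no solution. This is a transportation problem with integer data. If it is feasible, it has an integral optimal solution, which can be found in time polynomial in the binary length of the data~\cite{Sch03}.

Set $F_0(x)=0$ for the single vector $x\in X_0$. For $h=1,\ldots,r$ and $x\in X_h$, compute
\begin{equation}
\label{eqn:dp}
F_h(x)=\min_{y\in X_{h-1}}\bigl(F_{h-1}(y)+w(y,x)\bigr).
\end{equation}

\begin{lemma}
\label{lemma:dp}
Every feasible bracket with at most $B$ mixed matches has price at least $F_r(e_1)$. If $F_r(e_1)<\infty$, then there is a feasible bracket of price $F_r(e_1)$.
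\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:profile}, the profiles of a feasible bracket with at most $B$ mixed matches satisfy $x^h\in X_h$. Its matches of height $h$ solve (\ref{eqn:transport}) for $y=x^{h-1}$ and $x=x^h$. So its price is at least $\sum_h w(x^{h-1},x^h)\geq F_r(e_1)$.

Conversely, let $x^0,\ldots,x^r$ be vectors that attain $F_r(e_1)<\infty$, and let $z^1,\ldots,z^r$ be integral optimal solutions of the corresponding transportation problems. We label $T$ from the top down, starting with label $1$ at the root. Suppose the nodes of height $h$ are labeled with profile $x^h$. For all $a$ and $b$, make $z^h_{ab}$ of the nodes labeled $a$ into $(a,b)$-matches. The first set of equations in (\ref{eqn:transport}) makes this possible. By the second set, the resulting profile at height $h-1$ is $x^{h-1}$. We end with a feasible bracket of price $F_r(e_1)$. \qed
\end{proof}

The recursion (\ref{eqn:dp}) solves at most $r(2B+1)^{2k}$ transportation problems, each in time polynomial in $k$, $r$ and the length of the prices. For TFP we take $B=B_1$. By Lemmas~\ref{lemma:bracket}, \ref{lemma:upper} and~\ref{lemma:dp}, the favorite can win if and only if $F_r(e_1)=0$. The running time is $R^{O(k^3)}$. Together with (\ref{eqn:fpt}), this proves Theorem~\ref{theorem:fpt}.

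\section{An FPT algorithm for minimum-cost bribery}
\label{section:bribery}

We now prove Theorem~\ref{theorem:bribery}. The proof of Lemma~\ref{lemma:upper} does not control prices, since rebuilding may repeat many times an expensive match that was played only once. We avoid this by classifying the kinds of matches, rather than the types of players, as rare or frequent.

\begin{lemma}
\label{lemma:priced}
If there is a feasible bracket of finite price, then some feasible bracket of minimum price has at most $B_2:=R^{2k^3}$ mixed matches.
\end{lemma}

\begin{proof}
Among the feasible brackets of minimum price, take one with the fewest mixed matches. Sort the $q=k(k-1)$ ordered pairs $(a,b)$ of distinct types by the number of $(a,b)$-matches in this bracket, and let $m_1\leq\cdots\leq m_q$ be these numbers. Let $j$ be given by Lemma~\ref{lemma:gap}. If $j=q$, then the number of mixed matches is less than $p_q\leq R^{(2k+2)q}\leq B_2$, as required.

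Suppose that $j<q$. Let $H$ consist of the last $q-j$ pairs. Each of them is played at least $m_{j+1}\geq r\Gamma p_j$ times. Let $M$ consist of the mixed matches whose pairs are not in $H$, together with their ancestors. Then $|M|\leq p_j-1$. Take as pieces the $p=|M|+1\leq p_j$ subtrees left after deleting $M$. They contain all leaves of $T$. Let $W_i$ consist of the root label of $T_i$.

Each piece carries an $H$-bracket, so condition (a) of Lemma~\ref{lemma:rebuild} holds. To check (b), let $(a,b)$ be an arc of $H$. Every node labeled $a$ has a leaf labeled $a$ below it, so at most $n_a$ nodes of any one height are labeled $a$. There are thus at most $rn_a$ matches won by type $a$, and hence $n_a\geq\Gamma p_j\geq\Gamma p$.

Apply Lemma~\ref{lemma:rebuild}, and give each node of a piece that lies in no block the old root label of that piece. The result is a feasible bracket in which the matches in $M$ are unchanged. In particular, every pair of distinct types outside $H$ is played exactly as often as before. The total number of mixed matches is now at most
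$$
p_j-1+\Gamma p_j/2<\Gamma p_j\leq m_{j+1}.
$$
So every pair in $H$ is played less often than before. Prices are non-negative and $c(a,a)=0$, so the price has not increased. The number of mixed matches has decreased, contradicting the choice of the bracket. \qed
\end{proof}

Run the recursion (\ref{eqn:dp}) with $B=B_2$. By Lemmas~\ref{lemma:bracket}, \ref{lemma:dp} and~\ref{lemma:priced}, the value $F_r(e_1)$ is the minimum cost of making the favorite win. The running time is $R^{O(k^4)}\beta^{O(1)}$, and Theorem~\ref{theorem:bribery} follows.

\section{An FPT algorithm for uncertain outcomes}
\label{section:prob}

In this section we prove Theorem~\ref{theorem:prob}. The distribution of the winning type at each node depends only on the type seeding. For a type seeding $\sigma$ and a node $v$, let $W_\sigma(v)$ be the set of types that win at $v$ with positive probability.

For non-empty sets of types $S$ and $S'$, let $S\star S'$ be the set of types that win, with positive probability, some match between a type in $S$ and a type in $S'$. Here a match between $a$ and $a$ is won by $a$. Disjoint subtrees are played independently, so a node $v$ with children $u$ and $u'$ satisfies
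$$
W_\sigma(v)=W_\sigma(u)\star W_\sigma(u').
$$
The operation $\star$ is monotone under inclusion in both arguments, and $S\star S'\subseteq S\cup S'$. The favorite wins with probability $1$ if and only if the set at the root is $\{1\}$.

Let $H$ contain the arc $(a,b)$ whenever $a\neq b$ are frequent types, in the sense of (\ref{eqn:frequent}), and $P_{ab}=1$.

\begin{lemma}
\label{lemma:certain}
If all leaves below $v$ have frequent types under $\sigma$, then each of these types is reachable in $H$ from some type in $W_\sigma(v)$.
\end{lemma}

\begin{proof}
We use induction on the height of $v$. The statement is trivial for a leaf. Let $v$ have children $u$ and $u'$, and let $b$ occur below $u$, say. By induction, $b$ is reachable from some $a\in W_\sigma(u)$. If $a\in W_\sigma(v)$ we are done. Otherwise take any $a'\in W_\sigma(u')$. Since $a\notin W_\sigma(v)$, we have $a'\neq a$ and $P_{a'a}=1$. Hence $a'\in W_\sigma(v)$ and $(a',a)$ is an arc of $H$, so $b$ is reachable from $a'$. \qed
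\end{proof}

Call a node \emph{pure} if all leaves of its subtree have the same type, and \emph{impure} otherwise.

\begin{lemma}
\label{lemma:impure}
For every type seeding $\sigma$ there is a type seeding $\sigma'$ with at most $rB_1$ impure nodes, such that $\sigma'$ agrees with $\sigma$ outside the frequent pieces of $\sigma$, and $W_{\sigma'}(v)\subseteq W_\sigma(v)$ for the root $v$ of each of these pieces.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_p$ be the roots of the frequent pieces, and let $W_i=W_\sigma(v_i)$. Condition (a) of Lemma~\ref{lemma:rebuild} holds by Lemma~\ref{lemma:certain}, and condition (b) holds by (\ref{eqn:frequent}). Obtain $\sigma'$ by relabeling the leaves of the pieces as in Lemma~\ref{lemma:rebuild}. By (2), it is a type seeding.

Each block carries an $H$-bracket, so under $\sigma'$ it is won with probability $1$ by the type that labels its root. For a block below $v_i$, this type lies in $W_i$. The winner at $v_i$ is the winner of one of these blocks, and so $W_{\sigma'}(v_i)\subseteq W_i$.

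It remains to count the impure nodes. At most $p^*-1$ of them lie outside the pieces. The number of nodes that lie in a piece but in no block is at most the number of blocks. An impure node of a block has a mixed match in its subtree, so there are at most $r$ such nodes for each mixed match. By (3), the total is at most $p^*-1+r\Gamma p^*/2\leq r\Gamma p^*\leq rB_1$. \qed
\end{proof}

We next show how to search among type seedings with few impure nodes. Let $\Lambda$ be a finite set with a binary operation $\circ$, given by a table. Suppose that $\Lambda$ contains distinct elements $\bar{1},\ldots,\bar{k}$ with $\bar{a}\circ\bar{a}=\bar{a}$. Under a type seeding, give each leaf of type $a$ the \emph{value} $\bar{a}$. Give an internal node the value $s\circ t$ if its left and right children have values $s$ and $t$.

\begin{lemma}
\label{lemma:values}
For every integer $B\geq 1$, one can compute in $(2B+1)^{O(|\Lambda|^2)}r^{O(1)}$ time a list of type seedings with the following property: the root value of every type seeding with at most $B$ impure nodes is also the root value of a member of the list.
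\end{lemma}

\begin{proof}
For a type seeding, let $z^h_{st}$ be the number of nodes of height $h$ whose left and right children have values $s$ and $t$. Suppose there are at most $B$ impure nodes. Those of height $h$ have at most $2^hB$ leaves below them. So the number of pure nodes of height $h$ with leaves of type $a$ is between $n_a/2^h-B$ and $n_a/2^h$. It follows that $|z^h_{\bar{a}\bar{a}}-n_a/2^h|\leq B$ for each type $a$, and that all other entries of $z^h$ are at most $B$. Let $Z_h$ be the set of all non-negative integer matrices that satisfy these bounds. Then $|Z_h|\leq(2B+1)^{|\Lambda|^2}$.

For a matrix $z$, define two vectors indexed by $\Lambda$:
$$
\mathrm{in}(z)=\sum_{s,t}z_{st}(e_s+e_t), \qquad \mathrm{out}(z)=\sum_{s,t}z_{st}\,e_{s\circ t}.
$$
The matrices of a type seeding satisfy
\begin{equation}
\label{eqn:consistent}
\mathrm{in}(z^1)=\sum_a n_ae_{\bar{a}} \qquad\text{and}\qquad \mathrm{in}(z^{h+1})=\mathrm{out}(z^h) \ \text{ for } 1\leq h<r.
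\end{equation}
Conversely, any non-negative integer matrices that satisfy (\ref{eqn:consistent}) describe a type seeding. Start from $n_a$ single leaves of each type $a$, and in step $h$ join the current trees in pairs as prescribed by $z^h$. One tree remains after $r$ steps, and its root value $s$ is given by $\mathrm{out}(z^r)=e_s$.

A search in the layered graph on $Z_1,\ldots,Z_r$ finds all $z^r\in Z_r$ that end a sequence satisfying (\ref{eqn:consistent}). We output one such sequence for each of them. The search takes the stated time. \qed
\end{proof}

We can now prove part (i) of Theorem~\ref{theorem:prob}. Let $\Lambda$ be the set of non-empty sets of types, with the operation $\star$ and with $\bar{a}=\{a\}$. Suppose the favorite wins with probability $1$ under $\sigma$. By Lemma~\ref{lemma:impure} and the monotonicity of $\star$, the root value of $\sigma'$ is a non-empty subset of $\{1\}$, and so it equals $\{1\}$. It therefore suffices to apply Lemma~\ref{lemma:values} with $B=rB_1$ and to look for the root value $\{1\}$. This takes $R^{2^{O(k)}}$ time, which is FPT by (\ref{eqn:fpt}).

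For part (ii), let $u\leq k^2$ be the number of unordered pairs of types whose match is uncertain. Each is a pair of individual players, who meet at most once. So we may draw the outcomes of these $u$ matches in advance. Call each of the $2^u$ results a \emph{scenario}. Let $\Lambda$ be the set of all maps from scenarios to types, and let $\bar{a}$ be the constant map with value $a$. Let $s\circ t$ map a scenario $\omega$ to the type that wins the match between $s(\omega)$ and $t(\omega)$ in $\omega$. The favorite's probability of winning is the total probability of the scenarios that the root value maps to $1$.

Let $\sigma$ be an optimal type seeding, and let $\sigma'$ be given by Lemma~\ref{lemma:impure}. By (\ref{eqn:frequent}), a type with one player is rare. Hence all matches between frequent types are certain, and $W_\sigma(v)$ is a single type for the root $v$ of each frequent piece. The same type then wins at $v$ under $\sigma'$. As the two type seedings agree outside the pieces, they have the same root value. So the list of Lemma~\ref{lemma:values}, for $B=rB_1$, contains an optimal type seeding, and we find it by evaluating each root value that occurs. Since $|\Lambda|=k^{2^u}$ is bounded by a function of $k$, the running time is FPT by (\ref{eqn:fpt}). This completes the proof of Theorem~\ref{theorem:prob}.

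\section{Summary and future work}

We have shown that fixing a balanced knockout tournament is FPT with respect to the number of player types. The same holds for minimum-cost bribery, for guaranteeing a win under uncertain outcomes, and for maximizing the probability of winning when uncertainty is confined to matches between singleton types. In each case there is a solution in which all but polylogarithmically many matches are played within a type.

Several questions remain. The exponent in Theorem~\ref{theorem:structure} lies between $k-1$ and $2k(k+2)$, and a linear upper bound would improve Theorem~\ref{theorem:fpt} to $(\log n)^{O(k^2)}$ time. When the numbers $n_a$ are written in binary, our algorithm is polynomial for each fixed $k$, but we do not know whether $f(k)(\log n)^{O(1)}$ time is possible. Our rebuilding preserves neither the number of winning seedings nor the probability of winning under arbitrary probabilities $P_{ab}$. We leave open whether counting the former, or maximizing the latter, is FPT with respect to the number of types.

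\end{document}
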